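\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{fact}[theorem]{Fact}

\newcommand\card[1]{\left|#1\right|}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Q}{{\left\{0,1\right\}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\un}{\mathbb{U}}
\DeclareMathOperator{\prj}{\mathbb{PR}}
\DeclareMathOperator{\af}{\mathbb{AF}}
\DeclareMathOperator{\sat}{sat}

\title{Affine Spaces Accepted by CNFs and the Depth-3 Complexity of Affine Dispersers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Affine Spaces Accepted by CNFs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Circuit complexity}
\keywords{Depth-3 circuits, affine dispersers, CNF formulas, VC-dimension}

\begin{document}

\maketitle

\begin{abstract}
Let $c_k$ be the infimum of all $c$ such that every $k$-CNF in $n$ variables with at least $2^{cn}$ satisfying assignments accepts an affine space of dimension $\Omega(n)$. Frankl, Gryaznov, and Talebanfard (ITCS'22) proved $c_3 \le 0.936$, derived $c_3 \le 0.707$ from a hypergraph conjecture, and left open whether $c_k = 0$ for all $k$. We determine $1-c_k$ within a factor of $2$ for every $k \ge 3$. We show that $\frac{\pi^2}{6k} \le 1-c_k \le \frac{2\log_2 3}{k}$ and that $0.292 < c_3 < 0.387$. We also obtain the following.
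\begin{itemize}
\item Every affine disperser for sublinear dimension requires $\Sigma_3^3$-circuits of size $2^{0.613n}$, where the previous bound was $2^{0.064n}$, and some have $\Sigma_3^3$-circuits of size $2^{0.708n}$. For bottom fan-in $k$ the optimal exponent is exactly $1-c_k$.
\item There are $3$-CNFs with exponentially many satisfying assignments which accept only affine spaces of constant dimension. This answers a question of Gurumukhani, Kleber, Paturi, Rosin, and Talebanfard (2026).
\item For every $\epsilon>0$ there are affine dispersers for dimension $n^{\epsilon}$ with circuits of linear size and logarithmic depth.
\item The hypergraph conjecture fails for uniformity $4$ and for every sufficiently large uniformity.
\end{itemize}
\end{abstract}

\section{Introduction}

A circuit lower bound usually rests on a single combinatorial property of the hard function. One of the most productive properties has been affine dispersion. A function $f\colon \Q^n \to \Q$ is an \emph{affine disperser for dimension $d$} if it takes both values on every $d$-dimensional affine subspace of $\bbF_2^n$. Explicit examples with $d = o(n)$ are known~\cite{BK12}, and the lower bounds of $(3+\frac{1}{86})n-o(n)$~\cite{FGHK16} and $3.1n-o(n)$~\cite{LY22} for unrestricted circuits of fan-in $2$ hold for all such functions. In this paper we ask how much hardness this property guarantees.

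\subsection{Affine dispersers and depth-3 circuits}

A $\Sigma_3^k$-circuit is a disjunction of $k$-CNF formulas. We write $s_3^k(f)$ for the least number of $k$-CNFs whose disjunction is $f$. For constant $k$ this agrees with the number of gates up to a polynomial term. Strong bounds on $s_3^k$ carry over to other models. A bound of $2^{n-o(n)}$ for every constant $k$ excludes series-parallel circuits of linear size (Valiant~\cite{Val77}), and the case $k=16$ alone gives a bound of $3.9n-o(n)$ for unrestricted circuits (Golovnev, Kulikov, and Williams~\cite{GKW21}).

\subparagraph*{Lower bounds from affine spaces.}
Let $\sat(\phi)$ be the set of satisfying assignments of a formula $\phi$, and let $\af(\phi)$ be the largest dimension of an affine space inside $\sat(\phi)$. Following Frankl, Gryaznov, and Talebanfard~\cite{FGT22}, let $c_k$ be the infimum of those $c$ for which there is $\delta>0$ such that, for every $n$ and every $k$-CNF $\phi$ in $n$ variables,
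\[
  \card{\sat(\phi)} \ge 2^{cn} \implies \af(\phi) \ge \delta n .
\]
No CNF in a circuit for an affine disperser can accept a large affine space. Hence dispersers for sublinear dimension satisfy $s_3^k(f) \ge 2^{(1-c_k)n-o(n)}$.

\subparagraph*{Earlier work.}
Paturi, Saks, and Zane~\cite{PSZ00} proved $c_2=0$. The spaces they find are \emph{projections}, which are obtained by fixing variables and identifying literals. In~\cite{FGT22} a variant $\un_d$ of the VC-dimension is used to show $c_3 \le \frac{1}{3}\log_2 7$, which gives $s_3^3(f) \ge 2^{0.064n}$. The exponent rises to $0.293$ under a Tur\'an-type conjecture. For general $k$ the same paper notes that the Switching Lemma gives $1-c_k \ge \frac{1}{10k}$. We know of no later improvement of these bounds.

In the other direction, sparse linear systems over $\bbF_2$ give CNFs with exponentially many solutions and no large projection~\cite{PSZ00,FGT22}. These solution sets are themselves affine, so they say nothing about $c_k$. The possibility that $c_k=0$ for all $k$ is raised in~\cite{FGT22}, and Gurumukhani, Kleber, Paturi, Rosin, and Talebanfard~\cite{GKPRT26} pose it as an open question. They also point out that the known circuits for affine dispersers have super-linear size (see~\cite{CT15,HIV22}).

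More is known for particular functions. Paturi, Pudl\'ak, Saks, and Zane~\cite{PPSZ05} proved a $\Sigma_3^k$ lower bound for error-correcting codes, and we will use their main estimate. For unrestricted bottom fan-in, bounds of $2^{\omega(\sqrt n)}$ were recently proved for several algebraic functions~\cite{OAI26,LZ26}. These results do not concern arbitrary affine dispersers.

\subsection{Our contributions}

With logarithms in base $2$, define
\[
  \lambda_k \coloneqq \sum_{j=1}^{\infty} \frac{1}{j\,((k-1)j+1)},
  \qquad
  \Lambda_k \coloneqq \min\left\{ \frac{2\log 3}{k},\ \frac{1}{k-1}\log\frac{4^{k-1}}{\binom{2k-2}{k-1}} \right\}.
\]

\subparagraph*{The threshold for large affine spaces.}
Our main result (\cref{thm:main}) is that for every $k \ge 3$
\[
  \lambda_k \le 1-c_k \le \Lambda_k .
\]
The ratio of the two sides is always below $1.93$. The following table gives the resulting bounds on $1-c_k$.

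\begin{center}
\begin{tabular}{c|ccc}
 & lower bound in~\cite{FGT22} & new lower bound & new upper bound\\ \hline
$k=3$ & $0.064$ (conditionally $0.293$) & $0.613$ & $0.708$\\
$k=4$ & $0.025$ & $0.445$ & $0.560$\\
$k=16$ & $0.006$ & $0.104$ & $0.187$\\
any $k \ge 3$ & $0.1/k$ & $1.644/k$ & $3.170/k$
\end{tabular}
\end{center}

The lower bound reduces the problem, through the Sparsification Lemma, to counting isolated solutions as in~\cite{PPSZ05}. For the upper bound we impose sparse equations modulo $3$ on Boolean variables. If such an equation holds on an affine space over $\bbF_2$, then each of its non-constant variables must equal another of its variables, or the negation of one, on the whole space. For a suitable system this leaves few independent coordinates.

\subparagraph*{Applications and further results.}
\begin{itemize}
\item \textit{Depth-$3$ complexity of affine dispersers.} The best lower bound on $s_3^k$ that holds for all affine dispersers for sublinear dimension is exactly $2^{(1-c_k)n \pm o(n)}$ (\cref{thm:lower,thm:upper}). So the table also bounds this exponent. The exponent $\lambda_k$ is the one known for codes~\cite{PPSZ05}. It is new for affine dispersers, but it is not a new record for explicit functions.

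\item \textit{Constant dimension.} A $3$-CNF can have $2^{\Omega(n)}$ satisfying assignments while $\af(\phi)=O(1)$ (\cref{thm:constant}). The same construction gives affine dispersers for dimension $O(\log n)$ with $s_3^k(f) \le 2^{O(n/k)}$.

\item \textit{Unrestricted circuits.} Some affine dispersers for dimension $n^{\epsilon}$ have circuits of linear size and logarithmic depth (\cref{thm:linear}). Thus dispersion for sublinear dimension cannot by itself imply a super-linear lower bound. All of our dispersers are obtained by the probabilistic method.

\item \textit{The $\un_d$ dimension.} The Tur\'an-type conjecture of~\cite{FGT22} is false for $d=4$ and for all large $d$ (\cref{thm:conj}). The case $d=3$ remains open, but the bound on $c_3$ derived from it is weaker than our unconditional one.
\end{itemize}

\section{Affine spaces accepted by \texorpdfstring{$k$}{k}-CNFs}

We identify $\Q^n$ with $\bbF_2^n$ and variables with their indices. We write $\card{x}$ for the Hamming weight of $x$ and $1_A$ for the characteristic vector of $A \subseteq [n]$. Clauses of a $k$-CNF have at most $k$ literals. We let $\prj(\phi) \le \af(\phi)$ be the largest dimension of a projection inside $\sat(\phi)$, and set both to $0$ if $\phi$ is unsatisfiable. From now on, implied constants may depend on $k$ and $\epsilon$.

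\begin{theorem}\label{thm:main}
For every $k \ge 3$,
\[
  \frac{\pi^2}{6k} \le \lambda_k \le 1-c_k \le \Lambda_k \le \frac{2\log 3}{k}.
\]
In particular, $0.292 < \frac12\log\frac32 \le c_3 \le 2\ln 2-1 < 0.387$.
\end{theorem}

We treat the two directions in turn.

\subsection{Finding projections}

\begin{theorem}\label{thm:proj}
For every $k \ge 3$ and $\epsilon>0$ there is $\delta>0$ such that every $k$-CNF $\phi$ in $n$ variables with $\prj(\phi)<\delta n$ satisfies $\card{\sat(\phi)} \le 2^{(1-\lambda_k+\epsilon)n}$.
\end{theorem}

The proof uses two known results. A satisfying assignment is \emph{$D$-isolated} if no other satisfying assignment lies within Hamming distance $D$ of it.

\begin{lemma}[Sparsification Lemma~\cite{IPZ01,CIP06}]\label{lm:sparse}
For every $k$ and $\eta>0$ there is $\Delta \ge 1$ such that every $k$-CNF in $n$ variables is equivalent to a disjunction of at most $2^{\eta n}$ $k$-CNFs in the same variables, in each of which every variable occurs in at most $\Delta$ clauses.
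\end{lemma}

\begin{lemma}[Paturi, Pudl\'ak, Saks, and Zane~\cite{PPSZ05}]\label{lm:ppsz}
For every $k \ge 3$ and $\eta>0$ there is $D$ such that, for all sufficiently large $n$, every $k$-CNF in $n$ variables has at most $2^{(1-\lambda_k+\eta)n}$ $D$-isolated satisfying assignments.
\end{lemma}

In the notation of~\cite{PPSZ05}, $\lambda_k = \mu_k/(k-1)$. The count holds because one run of their algorithm outputs each $D$-isolated solution with probability at least $2^{-(1-\lambda_k+\eta)n}$.

A formula without large projections need not have any isolated solutions. We show that after sparsification each of its solutions can be isolated by fixing a few variables.

\begin{proof}[Proof of \cref{thm:proj}]
Any two distinct points form a projection of dimension $1$, so the statement is trivial when $\delta n \le 1$. By taking $\delta$ small we may therefore assume that $n$ is large. Put $\eta=\epsilon/3$ and take $\Delta$ and $D$ from \cref{lm:sparse,lm:ppsz}. Let $\psi$ be one of the formulas that \cref{lm:sparse} produces from $\phi$. For $A \subseteq [n]$ let $\Gamma(A)$ consist of $A$ and all variables that share a clause of $\psi$ with a variable of $A$. Then $\card{\Gamma(A)} \le k\Delta\card{A}$. Call $A$ and $A'$ \emph{separated} if $A' \cap \Gamma(A)=\varnothing$. This relation is symmetric.

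Fix $x \in \sat(\psi)$. A \emph{move} is a set $A$ with $1 \le \card{A} \le D$ and $x+1_A \in \sat(\psi)$. Let $A_1,\ldots,A_t$ be a maximal family of pairwise separated moves. The points
\[
  x+\sum_{i \in I} 1_{A_i}, \qquad I \subseteq [t],
\]
form a projection of dimension $t$. A clause of $\psi$ meets at most one $A_i$, so on the variables of that clause each of these points agrees with $x$ or with some $x+1_{A_i}$. Hence the projection lies in $\sat(\psi) \subseteq \sat(\phi)$, and $t<\delta n$.

Let $B=\bigcup_i \Gamma(A_i)$. Then $\card{B} \le \beta n$, where $\beta=k\Delta D\delta$, and by maximality every move meets $B$. Add to $\psi$ the unit clauses which fix the variables of $B$ to their values in $x$. The result is a $k$-CNF in $n$ variables in which $x$ is $D$-isolated.

This formula is determined by $\psi$ and a partial assignment to at most $\beta n$ variables. Let $h$ be the binary entropy function. If $\delta$ is small enough, the number of such partial assignments is
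\[
  \sum_{j \le \beta n}\binom{n}{j}2^j \le 2^{(h(\beta)+\beta)n} \le 2^{\eta n}.
\]
\Cref{lm:ppsz} now gives $\card{\sat(\psi)} \le 2^{(1-\lambda_k+2\eta)n}$. Summing over the at most $2^{\eta n}$ formulas $\psi$ completes the proof.
\end{proof}

\subsection{Avoiding affine spaces}

Let $U$ be a finite vector space over $\bbF_2$ and $U^*$ its space of linear forms. For $\ell \in U^*$ define $\chi_\ell\colon U \to \bbF_3$ by $\chi_\ell(u)=(-1)^{\ell(u)}$. Characters with values in a field of another characteristic are a standard tool for circuits with modular gates (see, e.g.,~\cite{BST90}). We need only their independence.

\begin{fact}\label{fact:char}
If $\sum_{\ell \in U^*} a_\ell\chi_\ell$ is constant on $U$, where $a_\ell \in \bbF_3$, then $a_\ell=0$ for all $\ell \ne 0$.
\end{fact}
\begin{proof}
Multiply the function by $\chi_\ell$, where $\ell \ne 0$, and sum over $U$. The result is $0$ because the function is constant. By orthogonality it is also $a_\ell\card{U}$, and $\card{U} \ne 0$ in $\bbF_3$.
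\end{proof}

The next notion comes from the theory of low-density parity-check codes~\cite{DPTRU02}.

\begin{definition}
A \emph{stopping set} for $B_1,\ldots,B_m \subseteq [n]$ is a non-empty set $A \subseteq [n]$ such that $\card{A \cap B_j} \ne 1$ for every $j$.
\end{definition}

\begin{lemma}\label{lm:mod3}
Let $B_1,\ldots,B_m \subseteq [n]$ be sets of size $b$ such that every stopping set has size at least $w>0$. Let $P \subseteq \Q^b$ be the set of satisfying assignments of a $k$-CNF, let $p=\card{P}/2^b>0$, and suppose that all points of $P$ have the same Hamming weight modulo $3$. Then there is a $k$-CNF $\phi$ in $n$ variables with
\[
  \card{\sat(\phi)} \ge 2^n p^m \qquad\text{and}\qquad \af(\phi) \le n/w.
\]
\end{lemma}
\begin{proof}
For $a_j \in \Q^{B_j}$, $j \in [m]$, let $\phi$ express that $x|_{B_j}+a_j \in P$ for all $j$. Adding $a_j$ only negates some variables, so $\phi$ is a $k$-CNF. If the $a_j$ are independent and uniform, each $x$ satisfies $\phi$ with probability $p^m$. Fix a choice with $\card{\sat(\phi)} \ge 2^np^m$.

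Suppose that $z+U \subseteq \sat(\phi)$, where $U$ is a linear space. Let $\ell_i \in U^*$ be the form $u \mapsto u_i$. Every bit $y$ satisfies $(-1)^y \equiv 1+y \pmod 3$. Hence for $x=z+u$ and $j \in [m]$ we have, in $\bbF_3$,
\[
  \sum_{i \in B_j} (-1)^{z_i+a_{j,i}}\,\chi_{\ell_i}(u) = b+\bigl|\,x|_{B_j}+a_j\,\bigr| .
\]
By the assumption on $P$, the right-hand side does not depend on $u$.

For $\ell \ne 0$ let $A_\ell=\{i : \ell_i=\ell\}$. If $\card{A_\ell \cap B_j}=1$, then $\chi_\ell$ has coefficient $\pm1$ on the left-hand side, contrary to Fact~\ref{fact:char}. So every non-empty $A_\ell$ is a stopping set. These sets are disjoint, and thus $\ell_1,\ldots,\ell_n$ include at most $n/w$ distinct non-zero forms. Since $\ell_1,\ldots,\ell_n$ span $U^*$, we get $\dim U \le n/w$.
\end{proof}

We first place the variables on the edges of a graph of large girth. Pudl\'ak, Scheder, and Talebanfard~\cite{PST17} used this layout, with parity constraints, to build hard instances for the algorithm of~\cite{PPSZ05}.

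\begin{theorem}\label{thm:girth}
For every $k \ge 3$ and all sufficiently large $n$ there is a $k$-CNF $\phi$ in $n$ variables with $\card{\sat(\phi)}=\Omega(2^{(1-\Lambda_k)n})$ and $\af(\phi)=O(n/\log n)$.
\end{theorem}
\begin{proof}
Both of the following choices are admissible in \cref{lm:mod3}.
\begin{itemize}
\item Let $b=k$, split $\Q^k$ by Hamming weight modulo $3$, and let $P$ be the largest class. Then $p \ge 1/3$.
\item Let $b=2k-2$ and let $P$ consist of the strings of weight $k-1$. This set is defined by the $k$-CNF which says that no $k$ variables are all $0$ and no $k$ variables are all $1$. Here $p=\binom{2k-2}{k-1}/4^{k-1}$.
\end{itemize}
For one of them $\frac{2}{b}\log\frac1p \le \Lambda_k$, and we use that one. We may assume that $b$ divides $n$, since the fewer than $b$ remaining variables can be set to $0$ by unit clauses.

Erd\H{o}s and Sachs~\cite{ES63} proved that for fixed $b \ge 3$ and every sufficiently large even $m$ there is a $b$-regular graph on $m$ vertices with girth $\Omega(\log m)$. Take $m=2n/b$, identify the edges with $[n]$, and let $B_j$ be the set of edges at vertex $j$. A stopping set is a non-empty set of edges with no vertex of degree $1$. It contains a cycle and so has size $\Omega(\log n)$. \Cref{lm:mod3} gives a formula with $\af(\phi)=O(n/\log n)$ and at least $2^np^{2n/b} \ge 2^{(1-\Lambda_k)n}$ satisfying assignments.
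\end{proof}

For $k=3$ the formula says that exactly two of the four literals at each vertex are true. The count $(3/2)^{n/2}$ is then Pauling's estimate for the number of states of ice~\cite{Pau35}.

\begin{proof}[Proof of \cref{thm:main}]
\Cref{thm:proj} gives $c_k \le 1-\lambda_k$, and \cref{thm:girth} gives $c_k \ge 1-\Lambda_k$. Since $(k-1)j+1 \le kj$, we have $\lambda_k \ge \sum_j 1/(kj^2)=\pi^2/(6k)$. Finally, $\lambda_3=2-2\ln 2$ and $\Lambda_3=\frac12\log\frac83$.
\end{proof}

With somewhat fewer solutions we can make the dimension constant. For this we replace the graph with Gallager's random ensemble~\cite{Gal62}.

\begin{theorem}\label{thm:constant}
For every $k \ge 5$ and all sufficiently large $n$ there is a $k$-CNF $\phi$ in $n$ variables with $\card{\sat(\phi)}=\Omega(2^n3^{-3n/k})$ and $\af(\phi) \le 200k^3$. There is also a $3$-CNF $\phi$ in $n$ variables with $\card{\sat(\phi)}=2^{\Omega(n)}$ and $\af(\phi)=O(1)$.
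\end{theorem}
\begin{proof}
As before, assume that $k$ divides $n$. Let $B_1,\ldots,B_{3n/k}$ be the parts of three independent uniformly random ordered partitions of $[n]$ into sets of size $k$. Let $1 \le s \le n/(200k^3)$. A stopping set of size $s$ meets at most $s/2$ parts of each partition. For a fixed set of size $s$ and one partition, this has probability at most
\[
  \binom{n/k}{\lfloor s/2\rfloor}\left(\frac{ks}{2n}\right)^{s}
  \le \left(\frac{2en}{ks}\right)^{s/2}\left(\frac{ks}{2n}\right)^{s}
  = \left(\frac{eks}{2n}\right)^{s/2}.
\]
So the expected number of stopping sets of size $s$ is at most
\[
  \left(\frac{en}{s}\right)^{s}\left(\frac{eks}{2n}\right)^{3s/2}
  = \left(\frac{e^5k^3s}{8n}\right)^{s/2} \le 3^{-s}.
\]
As $\sum_{s \ge 1}3^{-s}<1$, for some choice of the partitions all stopping sets are larger than $n/(200k^3)$. The first statement follows from \cref{lm:mod3}, with $P$ the largest weight class modulo $3$ in $\Q^k$.

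For the second statement we use extension variables, as~\cite{FGT22} does for parity checks. Take the formula above with $k=5$. It has $O(n)$ clauses, which we may take to be of width exactly $5$, and it has $2^{\Omega(n)}$ solutions because $3^3<2^5$. Replace each clause $v_1 \vee \dots \vee v_5$ with $y \vee y' \vee v_5$ and with $3$-CNFs for $y=v_1 \vee v_2$ and $y'=v_3 \vee v_4$, where $y$ and $y'$ are new variables. Deleting the new coordinates is a linear map which takes the new solution set bijectively to the old one. So the number of solutions is unchanged and $\af$ does not increase. The number of variables grows by a constant factor, and padding with variables set to $0$ gives every large length.
\end{proof}

\section{Depth-3 Circuits}

In this section we show that $1-c_k$ is the exact exponent of the $\Sigma_3^k$ complexity of the easiest affine dispersers for sublinear dimension.

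\subsection{Lower bounds}

The following is the usual covering argument, combined with \cref{thm:main}. No assumption on $\card{f^{-1}(1)}$ is needed.

\begin{theorem}\label{thm:lower}
Let $k \ge 3$ and let $f\colon\Q^n \to \Q$ be an affine disperser for dimension $d=o(n)$. Then
\[
  s_3^k(f) \ge 2^{(1-c_k)n-o(n)} \ge 2^{\lambda_kn-o(n)}.
\]
In particular, $s_3^3(f) \ge 2^{0.613n}$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Each coset of a fixed $d$-dimensional subspace meets $f^{-1}(1)$, so $\card{f^{-1}(1)} \ge 2^{n-d}$. Let $f=\bigvee_{i=1}^m\phi_i$, where the $\phi_i$ are $k$-CNFs, and fix $c>c_k$. Since $\af(\phi_i)<d=o(n)$, for large $n$ we have $\card{\sat(\phi_i)}<2^{cn}$ for all $i$. Hence $m \ge 2^{(1-c)n-d}$, and $c$ can be taken arbitrarily close to $c_k$.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $k \ge 3$. For all sufficiently large $n$ there are affine dispersers $f\colon\Q^n \to \Q$ with each of the following sets of parameters.
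\begin{enumerate}
\item Dimension $o(n)$ and $s_3^k(f) \le 2^{(1-c_k)n+o(n)}$.
\item Dimension $O(n/\log n)$ and $s_3^k(f)=O(2^{\Lambda_kn})$. For $k=3$ this is $O((8/3)^{n/2}) \le 2^{0.708n}$.
\item Dimension $O(\log n)$ and $s_3^k(f) \le 2^{(1-\Omega(1))n}$. For $k \ge 5$ one can take $s_3^k(f)=O(3^{3n/k})$.
\end{enumerate}
\end{theorem}

A CNF with small $\af$ is far from being a disperser, since it vanishes on large affine spaces. We repair this by taking a union of random translates. The key point is that a $k$-CNF which accepts no large affine space accepts only a tiny fraction of each slightly larger one.

\begin{lemma}\label{lm:evasive}
Let $S=\sat(\phi)$ for a $k$-CNF $\phi$ and let $t \ge 0$ be an integer. Every affine space $V$ with $\dim V \ge \af(\phi)+kt$ satisfies $\card{S \cap V} \le (1-2^{-k})^t\card{V}$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. If $t \ge 1$, then $\dim V>\af(\phi)$, so some point of $V$ falsifies some clause $C$. Partition $V$ according to the values of the variables of $C$. There are at most $2^k$ non-empty parts. They are affine spaces of equal dimension, which is at least $\dim V-k$. One of them is disjoint from $S$, and the induction hypothesis applies to the others.
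\end{proof}

\begin{lemma}\label{lm:translates}
Let $\phi$ be a satisfiable $k$-CNF in $n$ variables. There is an affine disperser $f\colon\Q^n \to \Q$ for dimension $\af(\phi)+O(\log n)$ with $s_3^k(f) \le 2^n/\card{\sat(\phi)}$.
\end{lemma}
\begin{proof}
Let $S=\sat(\phi)$ and $\alpha=\card{S}/2^n$. Choose $t=O(\log n)$ such that
\[
  \beta \coloneqq (1-2^{-k})^t \le \frac{1}{8(n+1)^2},
\]
and put $d=\af(\phi)+kt$. We may assume that $d \le n$, as otherwise every function is a disperser for dimension $d$. \Cref{lm:evasive} with $V=\Q^n$ then gives $\alpha \le \beta$. So $M=\lfloor 1/(2\alpha)\rfloor$ satisfies $\frac14 \le M\alpha \le \frac12$.

Choose $z_1,\ldots,z_M \in \Q^n$ independently and uniformly, and let $f$ be the characteristic function of $\bigcup_j(S+z_j)$. Each translate is defined by a $k$-CNF, so $s_3^k(f) \le M \le 1/\alpha$.

Fix an affine space $V$ of dimension $d$ and let $Y_j=\card{(S+z_j) \cap V}/\card{V}$. The $Y_j$ are independent and have mean $\alpha$. \Cref{lm:evasive}, applied to $V+z_j$, shows that $0 \le Y_j \le \beta$. Hence $\Pr[Y_j>0] \ge \alpha/\beta$, and
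\[
  \Pr[f \equiv 0 \text{ on } V] \le (1-\alpha/\beta)^M \le e^{-1/(4\beta)}.
\]
If $f \equiv 1$ on $V$, then $\sum_jY_j \ge 1$. Since $2^y \le 1+y$ for $y \in [0,1]$, we have $\E[2^{Y_j/\beta}] \le e^{\alpha/\beta}$. By Markov's inequality,
\[
  \Pr[f \equiv 1 \text{ on } V] \le 2^{-1/\beta}e^{M\alpha/\beta} \le (\sqrt e/2)^{1/\beta} \le e^{-1/(8\beta)}.
\]
So $f$ is constant on $V$ with probability at most $2e^{-(n+1)^2}$. There are at most $2^{n(n+1)}$ choices of $V$, and with positive probability $f$ is constant on none of them.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
The second and third parts follow by applying \cref{lm:translates} to the formulas of \cref{thm:girth,thm:constant}.

For the first part, the definition of $c_k$ gives, for every large integer $j$, a $k$-CNF $\phi_j$ in some number $n_j$ of variables with $\card{\sat(\phi_j)} \ge 2^{(c_k-1/j)n_j}$ and $\af(\phi_j)<n_j/j$. Let $j=j(n)$ tend to infinity so slowly that $n_j=o(n)$. Let $\phi$ be the conjunction of $\lfloor n/n_j\rfloor$ copies of $\phi_j$ on disjoint sets of variables, with the remaining variables set to $0$. Then $\card{\sat(\phi)} \ge 2^{c_kn-o(n)}$. An affine space in $\sat(\phi)$ is contained in the product of its images on the copies, so $\af(\phi) \le n/j=o(n)$. Now apply \cref{lm:translates}.
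\end{proof}

\section{Affine dispersers of linear size}

Fact~\ref{fact:char} also gives small circuits of fan-in $2$.

\begin{theorem}\label{thm:linear}
For every $0<\epsilon<1$ and all sufficiently large $n$ there is an affine disperser $f\colon\Q^n \to \Q$ for dimension $\lceil n^{\epsilon}\rceil$ which is computed by a circuit of fan-in $2$, size $O(n)$, and depth $O(\log n)$.
\end{theorem}

The circuit encodes its input with a good code, computes $O(n)$ random parities of constantly many code bits each, and adds the results modulo $3$. We use the following code.

\begin{lemma}[Spielman~\cite{Spi96}]\label{lm:spielman}
There is $\delta>0$ such that for every $n$ there is a linear map $G\colon\bbF_2^n \to \bbF_2^N$ with $n \le N=O(n)$, computed by a circuit of fan-in $2$, size $O(n)$, and depth $O(\log n)$, which satisfies $\card{Gx} \ge \delta N$ for all $x \ne 0$.
\end{lemma}

Let $g_1,\ldots,g_N$ be the coordinates of $G$, viewed as linear forms. Put $d=\lceil n^{\epsilon}\rceil$ and $t=\lceil 6\log n\rceil$, and fix an even integer $q \ge 14/\epsilon$. We assume throughout that $n$ is large.

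\begin{definition}
Let $T \subseteq [N]$ and let $W \subseteq \bbF_2^n$ be a linear space. The pair $(T,W)$ is \emph{spread} if $\card{T} \ge \delta N$, $\dim W \le t$, and for independent uniform $i_1,\ldots,i_q \in T$ and every $\ell \in W^*$,
\[
  \Pr\bigl[(g_{i_1}+\dots+g_{i_q})|_W=\ell\bigr] \le n^{-5}.
\]
\end{definition}

There are too many spaces of dimension $d$ for a union bound. The next lemma lets us take the union bound over spread pairs, of which there are only $2^{O(n\log n)}$.

\begin{lemma}\label{lm:spread}
For every linear space $U \subseteq \bbF_2^n$ of dimension $d$ there is a spread pair $(T,W)$ with $W \subseteq U$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint sets $I_1,\ldots,I_r \subseteq [N]$ of size $d$ such that $(g_i|_U)_{i \in I_j}$ is a basis of $U^*$ for each $j$. Let $T$ be their union. By maximality the forms $g_i|_U$ with $i \notin T$ do not span $U^*$, so they all vanish at some non-zero $u \in U$. Thus $\card{T} \ge \card{Gu} \ge \delta N$.

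Define real-valued functions on $U$ by
\[
  \rho_j(u)=\frac1d\sum_{i \in I_j}(-1)^{g_i(u)},
  \qquad
  \rho(u)=\frac1r\sum_{j=1}^r\rho_j(u)=\frac{1}{\card{T}}\sum_{i \in T}(-1)^{g_i(u)}.
\]
For uniform $u \in U$, the value $\rho_j(u)$ is the average of $d$ independent uniform signs. In the expansion of its $q$-th moment only the terms whose indices can be grouped into equal pairs survive, and there are at most $(qd)^{q/2}$ of them. So $\E[\rho_j(u)^q] \le (q/d)^{q/2} \le n^{-6}$. By convexity, $\E[\rho(u)^q] \le n^{-6}$.

Let $W$ be the span of independent uniform vectors $u_1,\ldots,u_t \in U$. The average of $\rho^q$ over $W$ equals the average of $\rho(\sum_sy_su_s)^q$ over $y \in \bbF_2^t$. For each $y \ne 0$ the vector $\sum_sy_su_s$ is uniform in $U$. Hence this average has expectation at most $2^{-t}+n^{-6} \le n^{-5}$, and we fix $W$ for which it is at most $n^{-5}$. By Fourier inversion on $W$, and since $q$ is even,
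\[
  \Pr\bigl[(g_{i_1}+\dots+g_{i_q})|_W=\ell\bigr]
  =\E_{u \in W}\bigl[(-1)^{\ell(u)}\rho(u)^q\bigr]
  \le \E_{u \in W}\bigl[\rho(u)^q\bigr] \le n^{-5}. \qedhere
\]
\end{proof}

Let $\ell_1,\ldots,\ell_M$ be linear forms on $\bbF_2^n$. Call an index $j$ \emph{free on $W$} if $\ell_j|_W$ is not a sum of at most three forms $\ell_a|_W$ with indices $a \ne j$. Define
\begin{equation}\label{eq:f}
  f(x) \coloneqq \Bigl(\sum_{j=1}^M(-1)^{\ell_j(x)}\Bigr)^2 \bmod 3 .
\end{equation}
The squares in $\bbF_3$ are $0$ and $1$, so $f$ is a Boolean function.

\begin{lemma}\label{lm:free}
If two indices are free on a linear space $W$, then $f$ is non-constant on every coset of $W$.
\end{lemma}
\begin{proof}
Fix $z \in \bbF_2^n$ and put $\sigma_a=(-1)^{\ell_a(z)}$. In the rest of the proof all forms are restricted to $W$. For $u \in W$ we have, in $\bbF_3$,
\[
  f(z+u)=M+2\sum_{a<b}\sigma_a\sigma_b\,\chi_{\ell_a+\ell_b}(u).
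\]
Let $j \ne j'$ be free and put $\ell=\ell_j+\ell_{j'}$. Then $\ell \ne 0$. Suppose that $\ell_a+\ell_b=\ell$ for a pair $\{a,b\} \ne \{j,j'\}$. One of $j,j'$, say $j$, lies outside $\{a,b\}$. Then $\ell_j=\ell_{j'}+\ell_a+\ell_b$, which is impossible since $j$ is free. So $\chi_\ell$ has coefficient $\pm2 \ne 0$, and Fact~\ref{fact:char} applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:linear}]
Fix a constant $w$ such that $w$ independent trials with success probability $\delta$ give at least $q$ successes with probability at least $3/4$. Let $M=280N$. Choose an $M \times w$ array $(i_{j,s})$ of independent uniform elements of $[N]$, put $\ell_j=\sum_{s=1}^wg_{i_{j,s}}$, and define $f$ by~\eqref{eq:f}. Once $Gx$ is computed, each $\ell_j(x)$ takes $O(1)$ gates, and a balanced tree of constant-size adders computes the sum modulo $3$. So $f$ has a circuit of size $O(n)$ and depth $O(\log n)$.

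By \cref{lm:spread,lm:free}, it is enough to show that with positive probability every spread pair $(T,W)$ has two indices that are free on $W$.

Let $R(T)$ be the set of rows of the array with at least $q$ entries in $T$. If $\card{T} \ge \delta N$, then Hoeffding's inequality gives $\Pr[\card{R(T)}<M/2] \le e^{-M/8}$. There are at most $2^N$ sets $T$. So with probability $1-o(1)$ we have $\card{R(T)} \ge M/2$ whenever $\card{T} \ge \delta N$.

\begin{claim}\label{clm:free}
Fix a spread pair $(T,W)$. The probability that $\card{R(T)} \ge M/2$ and at most one index is free on $W$ is at most $2^Mn^{-M/40}$.
\end{claim}
\begin{claimproof}
Condition on which positions of the array hold elements of $T$. This determines $R(T)$, and we may assume that $\card{R(T)} \ge M/2$. The entries remain independent, and those in $T$ are uniform in $T$. So the forms $\ell_j|_W$ are independent random variables. For $j \in R(T)$, the form $\ell_j$ is a sum of $q$ forms with independent uniform indices in $T$ and of a further independent term. Hence $\ell_j|_W$ takes each value with probability at most $n^{-5}$.

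Suppose that at most one index is free. For each non-free $j \in R(T)$ choose at most three other indices which witness this. Mark each element of $[M]$ independently with probability $1/2$. With probability at least $1/16$, the index $j$ is marked and its witnesses are not. Therefore there is a set $J \subseteq R(T)$ with
\[
  \card{J} \ge \frac{M/2-1}{16} \ge \frac{M}{40}
\]
such that each $\ell_j|_W$ with $j \in J$ is a sum of at most three forms $\ell_a|_W$ with $a \notin J$.

Now fix a set $J \subseteq R(T)$ of size at least $M/40$ and expose the rows outside $J$. They yield at most $(M+1)^3$ such sums. So $J$ has the above property with probability at most $((M+1)^3n^{-5})^{\card{J}} \le n^{-M/40}$. There are at most $2^M$ choices of $J$.
\end{claimproof}

The spread pairs do not depend on the array, and their number is at most $2^N2^{tn} \le 2^{N+n}n^{6n}$. Since $M/40 \ge 7n$, the event in the claim occurs for some spread pair with probability at most $2^{O(n)}n^{-n}=o(1)$. This completes the proof.
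\end{proof}

\section{The \texorpdfstring{$\un_d$}{U\_d} dimension}

We finally return to the route taken in~\cite{FGT22}. For $S \subseteq \Q^n$, the dimension $\un_d(S)$ is the largest size of a set of coordinates all of whose $d$-element subsets are shattered by $S$. Let $u(n,r,d)$ be the largest size of a set $S$ with $\un_d(S) \le r$. In a $d$-uniform hypergraph, call a set of vertices a \emph{clique} if all its $d$-element subsets are edges, so that every set of fewer than $d$ vertices is a clique. It is shown in~\cite{FGT22} that for $n \ge r \ge d$ the number $u(n,r,d)$ is the maximum number of cliques in a $d$-uniform hypergraph on $n$ vertices with no clique of size $r+1$. The conjecture made there is that
\begin{equation}\label{eq:conj}
  u(n,r,d) \le \left(\sum_{i=0}^{d-1}\binom{(d-1)n/r}{i}\right)^{r/(d-1)} .
\end{equation}

\begin{theorem}\label{thm:conj}
For every $m \ge 1$ we have $u(8m,4m,4) \ge 149^m$, which exceeds the bound $42^{4m/3}$ given by~\eqref{eq:conj}. Moreover, for every sufficiently large $d$, inequality~\eqref{eq:conj} fails for $r=d$ and all large $n$.
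\end{theorem}
\begin{proof}
Take $m$ disjoint copies of $\bbF_2^3$ as the vertex set. Let the edges be all $4$-element sets except the affine planes inside a copy. The cliques are the sets that contain no such plane. Any five points of $\bbF_2^3$ are affinely dependent, so four of them sum to zero and form a plane. Hence no clique has more than $4m$ vertices. Each copy has $14$ planes, and therefore $1+8+28+56+(70-14)=149$ subsets with no plane. This gives $149^m$ cliques. The right-hand side of~\eqref{eq:conj} is $(1+6+15+20)^{4m/3}=42^{4m/3}$, and $149^3=3307949>3111696=42^4$.

For the second statement we use a theorem of Pikhurko~\cite{Pik25}: there is an absolute constant $C$ such that for every $d$ and all large $n$, some $d$-uniform hypergraph on $n$ vertices has at least $(1-C/d)\binom nd$ edges and no clique of size $d+1$. For $r=d$ and $n \to \infty$, the right-hand side of~\eqref{eq:conj} is $(\gamma_d+o(1))\binom nd$, where
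\[
  \gamma_d=\frac{(d-1)(1-1/d)^{d-1}}{((d-1)!)^{1/(d-1)}}=1-\frac{\ln d}{2d}+O\Bigl(\frac1d\Bigr)
\]
by Stirling's formula. Every edge is a clique, and $\gamma_d<1-C/d$ for large $d$.
\end{proof}

\section{Conclusion}

We have not determined $c_k$ exactly for any $k \ge 3$. The first case is whether $c_3=\frac12\log\frac32$. A positive answer would give a $\Sigma_3^3$ lower bound of $2^{0.707n}$ for explicit functions, beyond the bound of~\cite{PPSZ05}. It would also be interesting to decide~\eqref{eq:conj} for $d=3$, to make \cref{thm:linear} explicit, and to lower the dimension in it to $O(\log n)$.

\Cref{thm:upper} shows that a $\Sigma_3^k$ lower bound of $2^{n-o(n)}$ with $k \ge 3$ has to use more than affine dispersion, even for dimension $O(\log n)$. Golovnev and Gurumukhani~\cite{GG26} recently used the stronger notion of a sumset disperser against a restricted model of local computation. Does that property force a $\Sigma_3^k$ exponent that decays more slowly than $1/k$?

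\begin{thebibliography}{99}

\bibitem{BST90}
D.~A.~M. Barrington, H.~Straubing, and D.~Th\'erien.
Non-uniform automata over groups.
\emph{Inform. Comput.}, 89, 1990.

\bibitem{BK12}
E.~Ben-Sasson and S.~Kopparty.
Affine dispersers from subspace polynomials.
\emph{SIAM J. Comput.}, 41, 2012.

\bibitem{CIP06}
C.~Calabro, R.~Impagliazzo, and R.~Paturi.
A duality between clause width and clause density for SAT.
In \emph{CCC}, 2006.

\bibitem{CT15}
G.~Cohen and A.~Tal.
Two structural results for low degree polynomials and applications.
In \emph{APPROX/RANDOM}, 2015.

\bibitem{DPTRU02}
C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke.
Finite-length analysis of low-density parity-check codes on the binary erasure channel.
\emph{IEEE Trans. Inform. Theory}, 48, 2002.

\bibitem{ES63}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
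\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12, 1963.

\bibitem{FGHK16}
M.~G. Find, A.~Golovnev, E.~A. Hirsch, and A.~S. Kulikov.
A better-than-$3n$ lower bound for the circuit complexity of an explicit function.
In \emph{FOCS}, 2016.

\bibitem{FGT22}
P.~Frankl, S.~Gryaznov, and N.~Talebanfard.
A variant of the VC-dimension with applications to depth-3 circuits.
In \emph{ITCS}, 2022. arXiv:2111.09671.

\bibitem{Gal62}
R.~G. Gallager.
Low-density parity-check codes.
\emph{IRE Trans. Inform. Theory}, 8, 1962.

\bibitem{GG26}
A.~Golovnev and M.~Gurumukhani.
Sumset structure in local computation.
arXiv:2609.22732, 2026.

\bibitem{GKW21}
A.~Golovnev, A.~S. Kulikov, and R.~R. Williams.
Circuit depth reductions.
In \emph{ITCS}, 2021.

\bibitem{GKPRT26}
M.~Gurumukhani, D.~Kleber, R.~Paturi, C.~Rosin, and N.~Talebanfard.
Optimal depth-three circuits for inner product.
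arXiv:2601.04446, 2026.

\bibitem{HIV22}
X.~Huang, P.~Ivanov, and E.~Viola.
Affine extractors and AC0-Parity.
In \emph{APPROX/RANDOM}, 2022.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63, 2001.

\bibitem{LY22}
J.~Li and T.~Yang.
$3.1n-o(n)$ circuit lower bounds for explicit functions.
In \emph{STOC}, 2022.

\bibitem{LZ26}
X.~Li and Y.~Zhong.
Short point lists for CNFs and stronger constant-depth circuit hardness.
arXiv:2610.27127, 2026.

\bibitem{OAI26}
OpenAI.
Beyond the square-root exponent for depth-three Boolean circuits.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PPSZ05}
R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane.
An improved exponential-time algorithm for $k$-SAT.
\emph{J. ACM}, 52, 2005.

\bibitem{PSZ00}
R.~Paturi, M.~E. Saks, and F.~Zane.
Exponential lower bounds for depth three Boolean circuits.
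\emph{Comput. Complex.}, 9, 2000.

\bibitem{Pau35}
L.~Pauling.
The structure and entropy of ice and of other crystals with some randomness of atomic arrangement.
\emph{J. Am. Chem. Soc.}, 57, 1935.

\bibitem{Pik25}
O.~Pikhurko.
Constructions of Tur\'an systems that are tight up to a multiplicative constant.
\emph{Adv. Math.}, 464, 2025.

\bibitem{PST17}
P.~Pudl\'ak, D.~Scheder, and N.~Talebanfard.
Tighter hard instances for PPSZ.
In \emph{ICALP}, 2017.

\bibitem{Spi96}
D.~A. Spielman.
Linear-time encodable and decodable error-correcting codes.
\emph{IEEE Trans. Inform. Theory}, 42, 1996.

\bibitem{Val77}
L.~G. Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{MFCS}, 1977.

\end{thebibliography}

\end{document}
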